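\documentclass[aps,prl,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Av}[1]{\langle #1\rangle}
\newcommand{\im}{\mathrm{Im}}

\begin{document}
\title{Nonlinear drift, collapse and tunneling of critical lattice solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the position and the width of a soliton in a critical medium, such as a bulk Kerr medium, obey a closed Hamiltonian system when the lattice is weak or the soliton is narrow. This law holds in any dimension, is not restricted to small displacements, and gives the distance at which a drifting soliton collapses. For a sinusoidal lattice, we lower the known upper estimate of the critical velocity for tunneling by the optimal factor $2/\pi$. We also find the barrier that replaces the Peierls-Nabarro barrier, below which the soliton is trapped forever.
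\end{abstract}

\pacs{42.65.Jx, 42.65.Tg, 03.75.Lm}
\maketitle

Steering a beam or a condensate with a lattice requires a law for the lateral motion of solitons. Sivan, Fibich and Ilan~\cite{SFI} derived the linear law $\bar x_{zz}=\Omega^2\bar x$ for the center of mass (COM) of a soliton near a lattice extremum, and expressed $\Omega$ through an eigenvalue of the linearized problem, see also~\cite{narrow,SFIW}. By extrapolating this law from a lattice minimum to the next maximum, they obtained an upper estimate $v_{th}$ of the critical velocity for tunneling. Their main example of tunneling was the bulk Kerr medium. There the Peierls-Nabarro potential (PNP) approach~\cite{PNP} is unavailable, because solitons at a minimum and at a maximum never have the same power.

Beyond the linear regime, Newton's law has been proved for solitons in weak or slowly varying potentials, see, e.g.,~\cite{BJ,FGJS,HZ,BM,AC}. These proofs rely on the stability of the soliton of the homogeneous medium, which keeps its width nearly fixed (see~\cite{Bonanno} for a particle law for highly concentrated profiles that need not be stable). They exclude critical media, in which the power of that soliton does not depend on its width. For critical media, equations for the width have long been derived formally, by modulation theory~\cite{FP} and by variational and moment methods~\cite{VA}. The rigorous results that we know concern isotropic parabolic potentials, which a lens transformation removes~\cite{Carles}, and special solutions that collapse with minimal power~\cite{minimal}. Small oscillations near an isolated zero of the slope of the power curve were treated in~\cite{CM}.

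In this Letter we prove a nonlinear law of motion for solitons in critical media, for any dimension and any smooth lattice. To the best of our knowledge, no such theorem was available. The position and the width turn out to be coupled at leading order, so that the soliton does not move as a rigid particle. This coupling makes a narrow soliton collapse as it drifts off a lattice maximum. It also makes a soliton broaden as it climbs from a lattice minimum, which leads to two-sided bounds on the critical velocity in the case where the PNP approach fails.

Consider the nonlinear Schr\"odinger equation (NLS) in $x\in\mathbb R^d$, $d\ge1$,
\begin{equation}\label{NLS}
iA_z=-\nabla^2A-|A|^{4/d}A+V(x)A+\ep^2b(Nx)|A|^qA,\qquad V(x)=\frac{\ep^2}{N^2}W(Nx).
\end{equation}
Here $0<N\le N_0$ and $q>0$, with $q<4/(d-2)$ if $d\ge3$. The real functions $W$ and $b$ are bounded together with their derivatives up to order four, and need not be periodic. The term with $b$ allows for a weak nonlinear lattice or a weak saturation. Lengths are scaled so that the soliton width is of order one, and the only small parameter is the lattice curvature $\ep^2$. Thus, $N=O(1)$ is a weak lattice, while $N=\ep$ is a narrow soliton in a lattice of depth one.

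Let $\|\cdot\|$ be the $L^2$ norm and $\|f\|_\Sigma=\|f\|_{H^1}+\|xf\|$. Eq.~(\ref{NLS}) is locally well posed in $\Sigma$, and a solution continues unless it collapses, i.e., unless $\|\nabla A\|\to\infty$~\cite{Caz}. It conserves the power $P=\|A\|^2$ and the Hamiltonian
\[
H=H_0[A]+\int\Big(V|A|^2+\frac{2\ep^2b(Nx)}{q+2}|A|^{q+2}\Big),\qquad
H_0[A]=\int\Big(|\nabla A|^2-\frac{d}{d+2}|A|^{2+4/d}\Big).
\]
Let $Q$ be the positive radial solution of $\nabla^2Q-Q+Q^{1+4/d}=0$, which decays exponentially. We set
\[
P_c=\|Q\|^2,\qquad m=\frac{\|yQ\|^2}{P_c},\qquad \kappa=\frac{P_c-P}{\ep^2P}.
\]

We recall the standard properties of $Q$~\cite{W85,Kwong}. The $C^2$ functional $S[f]=H_0[f]+\|f\|^2-P_c$ on $H^1$ and its first variation vanish at $Q$. Its second variation is given by $\cL_+=-\nabla^2+1-(1+\frac4d)Q^{4/d}$ and $\cL_-=-\nabla^2+1-Q^{4/d}$. The operator $\cL_-$ is nonnegative, with kernel spanned by $Q$. The kernel of $\cL_+$ is spanned by $\nabla Q$. On $Q^\perp$ the form of $\cL_+$ is nonnegative, and vanishes only on the span of $\nabla Q$ and $\frac d2Q+y\cdot\nabla Q$. Consequently, if $w=w_1+iw_2$ is small in $H^1$ and $\Av{w_1,|y|^2Q}=\Av{w_2,Q}=0$, then
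\begin{equation}\label{coer}
S[Q+w]\ge c\|w\|_{H^1}^2-C\big(\Av{w_1,Q}^2+|\Av{w_1,yQ}|^2\big).
\end{equation}

We define the COM $\bar x$, the width $L$ and the profile $B$ of an arbitrary solution by
\begin{equation}\label{lens}
\begin{gathered}
\bar x=\frac1P\int x|A|^2,\qquad mL^2=\frac1P\int|x-\bar x|^2|A|^2,\qquad y=\frac{x-\bar x}{L},\\
A=L^{-d/2}B(z,y)\exp\Big(\frac i2\bar x_z\cdot(x-\bar x)+\frac{iL_z}{4L}|x-\bar x|^2\Big).
\end{gathered}
\end{equation}
We put $\xi=N\bar x$ and $t=\ep z$, and denote $d/dt$ by a dot. The effect of the medium on a profile $f$ is measured by
\begin{align*}
\Phi(\xi,L;f)&=\frac1{\|f\|^2}\int\Big(\omega(\xi,Ly)|f|^2+\frac{2b(\xi+NLy)}{(q+2)L^{dq/2}}|f|^{q+2}\Big)dy,\\
\omega(\xi,x)&=N^{-2}\big[W(\xi+Nx)-W(\xi)-Nx\cdot\nabla W(\xi)\big].
\end{align*}
By Taylor's formula, uniformly in $N$,
\begin{equation}\label{omega}
|\omega|+|\nabla_\xi\omega|+|x\cdot\nabla_x\omega|\le C|x|^2.
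\end{equation}
With $\Phi_0=\Phi(\xi,L;Q)$, the law of motion is the reduced system
\begin{equation}\label{red}
\ddot\xi=-2N^2\nabla_\xi U,\qquad m\ddot L=-2\partial_LU,\qquad
U(\xi,L)=\frac{\kappa}{L^2}+\frac{W(\xi)}{N^2}+\Phi_0(\xi,L),
\end{equation}
which conserves $E=|\dot\xi|^2/(4N^2)+m\dot L^2/4+U$. Our main result is as follows.

{\em Let $M\ge1$ and $\alpha\ge\ep$. Assume that $|\kappa|\le M$ and that, up to a constant phase, $\|B(0)-Q\|_\Sigma\le M\ep\alpha$. Let $(\xi_*,L_*)$ be the solution of~(\ref{red}) with the same initial values and velocities as $(\xi,L)$, and assume that $1/M\le L_*\le M$ and $|\dot\xi_*|+|\dot L_*|\le M$ on $[0,T]$. There is a constant $C_*$, which depends only on $d,q,W,b,N_0$ and $M$, such that the NLS solution exists and satisfies
\begin{equation}\label{main}
\frac{|\xi-\xi_*|+|\dot\xi-\dot\xi_*|}{N^2}+|L-L_*|+|\dot L-\dot L_*|+\inf_\gamma\|B-e^{i\gamma}Q\|_{H^1}\le C_*\alpha^2e^{C_*t}
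\end{equation}
for all $t\in[0,T]$ at which the right-hand side is at most one.}

For shifted or tilted lattice solitons we will see that $\alpha=\ep$. The error is then $O(\ep^2)$ over any distance $z=O(1/\ep)$, which is the distance needed to cross a lattice cell. On orbits along which $L_*$, $1/L_*$ and the velocities are bounded, it remains small up to $z=c\,\ep^{-1}\ln(1/\ep)$.

To prove~(\ref{main}), we first derive exact equations for $\xi$ and $L$. The use of conservation laws together with exact moment identities is in the spirit of~\cite{BJ}. The additional task here is to control the width, which the conservation laws do not fix. The definitions~(\ref{lens}) and the continuity equation $\partial_z|A|^2=-2\nabla\cdot\im(A^*\nabla A)$ give
\begin{equation}\label{mom}
\|B\|^2=P,\quad \int y|B|^2=0,\quad \|yB\|^2=mP,\quad \im\int B^*\nabla B=0,\quad \im\int B^*y\cdot\nabla B=0.
\end{equation}
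Hence, with $K(t)=H_0[B]/(\ep^2P)$,
\begin{equation}\label{H}
\frac{H}{\ep^2P}=\frac{|\dot\xi|^2}{4N^2}+\frac m4\dot L^2+\frac K{L^2}+\frac{W(\xi)}{N^2}+\Phi(\xi,L;B).
\end{equation}
Let $G=H-H_0$. The momentum and variance identities~\cite{Caz} can be written as
\[
P\bar x_{zz}=-2\nabla_aG[A(\cdot-a)]\Big|_{a=0},\qquad
\frac{d^2}{dz^2}\|xA\|^2=8H_0[A]-4\partial_sG[s^{-d/2}A(\cdot/s)]\Big|_{s=1}.
\]
We apply the second one with the origin at the current position of the COM. This yields
\begin{equation}\label{exact}
\ddot\xi=-2\nabla W(\xi)-2N^2\nabla_\xi\Phi,\qquad m\ddot L=\frac{4K}{L^3}-2\partial_L\Phi,
\end{equation}
where the derivatives of $\Phi(\xi,L;B)$ are taken at fixed $B$. Thus, (\ref{exact}) differs from~(\ref{red}) only through $K-\kappa$ and $R=\Phi-\Phi_0$. We set $r=|R|+|\nabla_\xi R|+|\partial_LR|$.

The key observation is that {\em the quantity $I=K+L^2R$ is almost conserved}. By~(\ref{H}), $I$ is a smooth function of $\xi,L,\dot\xi,\dot L$ and the constant $H$. Differentiating it and using~(\ref{exact}), we get
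\begin{equation}\label{inv}
\dot I=L^2\big(\dot\xi\cdot\nabla_\xi R+\dot L\,\partial_LR\big)+2L\dot LR.
\end{equation}

We also need to control the radiation, since a little power far from the soliton can change $L$. Let $\rho=\ep^{-1/2}$, $\chi=(|y|-\rho)_+^2$ and $D^2=\int\chi|B|^2$. In the frame~(\ref{lens}) the continuity equation reads $\partial_z|B|^2=-2L^{-2}\nabla\cdot\im(B^*\nabla B)$. Since $|\nabla\chi|=2\sqrt\chi$,
\begin{equation}\label{tail}
\frac{d}{dt}D^2\le\frac{4D}{\ep L^2}\,\|\nabla B\|_{L^2(|y|>\rho)}.
\end{equation}

We now close these relations by a continuity argument. Denote by $\Delta$ the left-hand side of~(\ref{main}) without its last term. Consider the maximal initial subinterval of $[0,T]$ on which the solution exists, $C_*\alpha^2e^{C_*t}\le1$, and
\begin{equation}\label{boot}
\Delta+\inf_\gamma\|B-e^{i\gamma}Q\|_\Sigma\le\delta,
\end{equation}
where $\delta$ is a small constant. On this interval $L$, $1/L$, $\dot L$ and $\dot\xi$ are bounded. The constants $C$ below do not depend on $\ep,\alpha,N,T$ or $C_*$. Since $\ep\le\alpha\le C_*^{-1/2}$, we may assume that $\ep$ and $\alpha$ are small.

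At each $t$, the implicit function theorem gives
\[
B=e^{i\gamma}\sigma^{-d/2}(Q+w)(y/\sigma),\qquad \Av{w_1,|y|^2Q}=\Av{w_2,Q}=0,
\]
with $|\sigma-1|+\|w\|_\Sigma\le C\delta$. It applies because $\Av{\frac d2Q+y\cdot\nabla Q,|y|^2Q}=-mP_c\neq0$. Let $h=\|w\|_{H^1}$ and $Y=\|yw\|$. The first three relations in~(\ref{mom}) become
\[
2\Av{w_1,Q}=P-P_c-\|w\|^2,\qquad 2\Av{w_1,yQ}=-\int y|w|^2,\qquad \sigma^2(mP_c+Y^2)=mP.
\]
Therefore $|\sigma-1|\le C(\ep^2+Y^2)$, and the bracket in~(\ref{coer}) is at most $C(\ep^4+\delta^2h^2)$. Because the nonlinearity is critical, $H_0[Q+w]=\sigma^2H_0[B]$, so that $S[Q+w]=\ep^2P(\sigma^2K-\kappa)$. For small $\delta$, inequality~(\ref{coer}) thus gives
\begin{equation}\label{h}
h^2\le C\ep^2\big(|K-\kappa|+Y^2+\ep^2\big).
\end{equation}

By~(\ref{omega}), $\Phi$ and its first derivatives have the form $\|f\|^{-2}\int(a_1|f|^2+a_2|f|^{q+2})$, with $|a_1|\le C|y|^2$ and $|a_2|\le C$. The decay of $Q$ and the Sobolev inequality give
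\[
\int|y|^2\big||B|^2-Q^2\big|+\int\big||B|^{q+2}-Q^{q+2}\big|\le C\big(|\sigma-1|+h+Y^2\big).
\]
Moreover, $|y|\le\rho+\sqrt\chi$, and $Q$ and $\nabla Q$ are exponentially small for $|y|>\rho/2$. Hence
\begin{equation}\label{r}
r\le C(h+Y^2+\ep^2),\qquad Y\le C(\rho h+D+\ep^2),\qquad \|\nabla B\|_{L^2(|y|>\rho)}\le C(h+\ep^2).
\end{equation}

Let $Z=\alpha^2+D^2+\int_0^tr$, so that $Z\ge\ep^2$. Initially, $|K-\kappa|=|S[B]|/(\ep^2P)\le C\alpha^2$, and also $r+Z\le C\alpha^2$. Integrating~(\ref{inv}) therefore gives $|K-\kappa|\le C(r+Z)$. Substituting this and~(\ref{r}) in~(\ref{h}), we obtain
\[
h^2\le C\ep^2\big(h+h^2/\ep+Z\big).
\]
We bound the first term on the right by $h^2/4+C\ep^4$, and absorb the second one for small $\ep$. It follows that
\begin{equation}\label{closed}
h\le C\ep\sqrt Z,\qquad h+Y^2+|\sigma-1|+r+|K-\kappa|\le CZ.
\end{equation}
The factor $\ep$ in the first bound cancels the factor $1/\ep$ in~(\ref{tail}). Thus $\dot Z\le CZ$, and $Z\le C\alpha^2e^{Ct}$.

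It remains to compare~(\ref{exact}) with~(\ref{red}). The second derivatives of $\omega(\xi,Ly)$ in $(\xi,L)$ are also $O(|y|^2)$, so the gradient of $\Phi_0$ is Lipschitz uniformly in $N$. Subtracting the two systems and using~(\ref{closed}) gives $\Delta\le C\int_0^t(\Delta+Z)$, hence $\Delta\le C\alpha^2e^{Ct}$. By~(\ref{closed}), $B-e^{i\gamma}Q$ is $O(Z)$ in $H^1$ and $O(Z+\sqrt Z)$ in $\Sigma$. If $C_*$ is large, then~(\ref{boot}) holds with $\delta/2$ in place of $\delta$, and $\|\nabla A\|$ stays bounded. The interval can therefore end only at $t=T$ or at $C_*\alpha^2e^{C_*t}=1$. This proves~(\ref{main}).

For narrow solitons ($N\to0$) and $b=0$, system~(\ref{red}) becomes Newton's law $\ddot\xi=-2\nabla W$, which drives the Ermakov equation $\ddot L=4\kappa/(mL^3)-\frac2dL\,\nabla^2W(\xi)$. For $N=O(1)$, the width also acts back on the position.

The reduced system remains predictive when its solution is singular. {\em Let $b=0$, fix $N$, and let $\ep,\alpha\to0$ with initial profiles as in~(\ref{main}). Suppose that $\kappa$ and the initial values of $\xi,L,\dot\xi,\dot L$ converge, with $\kappa<0$ and $L>0$ in the limit, and that the limiting solution of~(\ref{red}) has a finite lifespan $T_c$. Then the NLS solution collapses at a finite distance $z_c$, and}
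\begin{equation}\label{zc}
z_c=\big(T_c+o(1)\big)/\ep.
\end{equation}

Indeed, conservation of $E$ shows that the limiting solution can terminate only if $\inf L_*=0$. Let $t_1$ be the first time at which $L_*$ equals a small number $\ell$. Then $\dot L_*(t_1)\le0$, and $t_1\to T_c$ as $\ell\to0$. By~(\ref{main}) and~(\ref{closed}), the NLS solution exists up to $t_1$. As $\ep\to0$, its values there satisfy $L_1\to\ell$, $K_1\to\kappa$ and $\limsup\dot L_1\le0$.

Beyond $t_1$ we use a variance argument~\cite{Glassey}, which needs no information on the profile. Let $\cE=m\dot L^2/4+K/L^2$. By~(\ref{H}) and~(\ref{exact}),
\[
\frac{d}{dt}(\cE+\Phi)=\dot\xi\cdot\nabla_\xi\Phi,\qquad m\frac{d^2}{dt^2}L^2=8\cE-4L\partial_L\Phi.
\]
By~(\ref{omega}) and~(\ref{mom}), $|\Phi|+|\nabla_\xi\Phi|+|L\partial_L\Phi|\le CL^2$ for any profile. In addition, $|\ddot\xi|\le2\sup|\nabla W|$. Thus, as long as $s\le1$ and $L\le2\ell$ on $[t_1,t_1+s]$, we have $\cE\le\cE(t_1)+C\ell^2$, with $C$ independent of $\ell$. Integrating twice gives
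\[
L^2(t_1+s)\le(L_1+\dot L_1s)^2+\Big(\frac{4K_1}{mL_1^2}+C\ell^2\Big)s^2\le(L_1+\dot L_1s)^2-\frac{|\kappa|s^2}{m\ell^2},
\]
if first $\ell$ and then $\ep$ are small. The right-hand side vanishes at some $s\le2\ell^2\sqrt{m/|\kappa|}$, and stays below $4\ell^2$ until then. Since $L>0$ for a solution in $\Sigma$, collapse occurs no later than that. Letting $\ep\to0$ and then $\ell\to0$ proves~(\ref{zc}).

We now apply these results to the bulk Kerr medium ($d=2$) and to the quintic medium ($d=1$), with $b=0$ and the sinusoidal lattice $W=\pm\frac12\sum_j\cos\xi_j$. In this case
\begin{equation}\label{U}
U=\frac{\kappa}{L^2}\pm\frac{g(NL)}{2N^2}\sum_j\cos\xi_j,\qquad g(s)=\frac1{P_c}\int\cos(sy_1)\,Q^2\,dy.
\end{equation}
The function $g$ is analytic, decays faster than any power, and equals $1-ms^2/(2d)+O(s^4)$ near zero. Moreover,
\begin{equation}\label{g}
g(s)>0,\qquad g'(s)<0\qquad\text{for } s>0.
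\end{equation}
To see this, we use a theorem of Lenzmann and Sok~\cite[Theorem~2]{LS}. It states that an optimizer of the Gagliardo-Nirenberg inequality with an even integer exponent has, up to phase and translation, a nonnegative and radially nonincreasing Fourier transform. This applies to $Q$~\cite{W83}, since $2+4/d$ is $4$ or $6$. Being analytic, $\hat Q$ is then strictly decreasing. Since $g(s)$ is a positive multiple of $(\hat Q*\hat Q)(se_1)$, its derivative is a positive multiple of
\[
\int_{k_1>0}\partial_1\hat Q(k)\big[\hat Q(k-se_1)-\hat Q(k+se_1)\big]dk<0.
\]
As $g(\infty)=0$, this proves~(\ref{g}).

Next we check that lattice solitons are admissible initial profiles. Let $\tilde V=V-V(0)$. We scale the soliton centered at the origin so that it solves $\nabla^2u-(1+\tilde V)u+u^{1+4/d}=0$. We keep $N$ fixed at a lattice maximum, and allow any $N\le N_0$ at a minimum. In both cases $-C\ep^2\le\tilde V$ and $|\tilde V|\le C\ep^2|x|^2$.

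The expansion $u=Q+O(\ep^2)$ of~\cite{narrow} holds in $\Sigma$, for the following reason. The kernel of $T_V=(-\nabla^2+1+\tilde V)^{-1}$ is dominated by that of $(-\nabla^2+3/4)^{-1}$, and $T_V-T_0=-T_V\tilde VT_0$. Consider the even continuous functions with the norm $\sup e^{|x|/2}|u|$. For such functions, $T_0u^{1+4/d}=O(e^{-2|x|/3})$. Hence, near $Q$, the map $u\mapsto u-T_Vu^{1+4/d}$ is $O(\ep^2)$-close in $C^1$ to the map with $V=0$. The derivative of the latter at $Q$ is the identity minus a compact operator. It is invertible because $\cL_+$ has no even kernel. The contraction principle gives $u=Q+O(\ep^2)$ in this norm, and the equation for $u$ gives the same in $\Sigma$.

Therefore, $A(0,x)=u(x-x_0)e^{iv\cdot x/2}$ satisfies the hypotheses of~(\ref{main}) with $\alpha=\ep$, $L(0)=1+O(\ep^2)$ and $\dot L(0)=0$. Applying~(\ref{exact}) to the stationary soliton itself determines its power:
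\begin{equation}\label{kappa}
\kappa=\mp\kappa_0+O(\ep^2),\qquad \kappa_0=-\frac{d\,g'(N)}{4N}>0.
\end{equation}
Thus $P>P_c$ at a maximum and $P<P_c$ at a minimum, which is the reason why the PNP approach fails. By continuous dependence, we may omit the $O(\ep^2)$ terms in $\kappa$ and $L(0)$ when we solve~(\ref{red}) on a bounded interval.

Consider first a soliton at a lattice maximum, shifted by a fixed amount $0<|\xi(0)|<2\pi$. Let $\psi(s)=-s^3g'(s)$. By~(\ref{U}) and~(\ref{kappa}),
\[
mN^4L^3\ddot L=\psi(NL)\sum_j\cos\xi_j-d\,\psi(N).
\]
Suppose that $\psi$ increases on $(0,N]$, which is true for all sufficiently small $N$. Then $\ddot L(0)<0$, and $\ddot L\le0$ as long as $L\le1$. Hence $L$ reaches zero at a finite $T_c$. We conclude that {\em for small $\ep$, a narrow soliton which is shifted from a lattice maximum collapses at the distance~(\ref{zc}), although no power was added to it}.

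We now turn to a soliton at a lattice minimum. It cannot collapse, since $P<P_c$~\cite{W83}. We launch it with $v_1=\dots=v_n=\ep\nu/N$ and with the remaining component, if any, equal to zero. It then heads for the nearest maximum if $n=d$, and for the nearest saddle if $n=1$ and $d=2$. We say that it tunnels if $\bar x_1$ increases until it passes $\pi/N$. The critical velocity $v_{cr}$ is the infimum of the speeds above which every such launch tunnels.

The estimate of~\cite{SFI} is $v_{th}=\sqrt n\,\pi|\Omega|/N$, where $|\Omega|^2=\lambda_0\|f\|^2/\Av{(\cL_-^V)^{-1}f,f}$. Here $\cL_\pm^V$ are the linearized operators at $u$, and $(\lambda_0,f)$ is the lowest eigenpair of $\cL_+^V$ on functions odd in $x_1$. We have $\cL_\pm^V\ge\cL_\pm-O(\ep^2)$, and the trial function $\partial_1Q$ gives $\lambda_0\le O(\ep^2)$. Hence, on these functions $(\cL_-^V)^{-1}$ is uniformly bounded, and we can take $f=\partial_1Q+O(\ep)$ in $L^2$. The identities $\cL_+^V\partial_1u=-u\,\partial_1V$ and $\cL_-^V(x_1u)=-2\partial_1u$ now give $\lambda_0\|f\|^2=\ep^2P_c\,g(N)/4+O(\ep^3)$ and $\Av{(\cL_-^V)^{-1}f,f}=P_c/4+O(\ep)$. Therefore
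\begin{equation}\label{vth}
|\Omega|^2=\ep^2\big[g(N)+O(\ep)\big],\qquad v_{th}=\frac{\sqrt n\,\ep}{N}\big[\pi\sqrt{g(N)}+O(\ep)\big].
\end{equation}
On the other hand, with $\xi_1=\dots=\xi_n=\theta$, system~(\ref{red}) reads
\begin{equation}\label{pend}
\ddot\theta=-g(NL)\sin\theta,\qquad m\ddot L=\frac{4\kappa_0}{L^3}+\frac{g'(NL)}{N}\,(d-n+n\cos\theta),
\end{equation}
with $(\theta,\dot\theta,L,\dot L)=(0,\nu,1,0)$ at $t=0$. Its solutions are global, by conservation of $E$. The law of~\cite{SFI} is thus the linearization of~(\ref{pend}) at $\theta=0$, $L=1$.

The full system gives more. {\em For every fixed $N$ and all sufficiently small $\ep$,
\begin{equation}\label{upper}
v_{cr}<\frac2\pi\,v_{th}.
\end{equation}
The constant is optimal, since $v_{cr}/v_{th}\to2/\pi$ as $N,\ep\to0$.}

To prove this, we show that the soliton stays broader than it was at launch during the whole climb, i.e., while $\dot\theta>0$ and $\theta<\pi$. For small $t$, Eq.~(\ref{pend}) gives $L-1=n\nu^2|g'(N)|\,t^4/(24mN)+o(t^4)>0$. Let $J=m\dot L^2/4+U(\theta,L)-U(\theta,1)$. Then $J(0)=0$ and
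\[
\dot J=\frac{n}{2N^2}\,\dot\theta\sin\theta\,\big[g(NL)-g(N)\big].
\]
By~(\ref{g}), $J$ decreases strictly while $L>1$. A return to $L=1$ would require $J\ge0$, and is therefore impossible. Hence $J$ is negative and decreasing during the climb. Conservation of $E$ reads
\[
\dot\theta^2=\nu^2-2g(N)(1-\cos\theta)-\frac{4N^2}{n}J.
\]
If $\nu\ge2\sqrt{g(N)}$, then $\dot\theta$ is bounded away from zero during the climb. Thus $\theta$ passes $\pi$ at a finite $t$, with positive velocity.

This is an open condition, so it holds uniformly for $2\sqrt{g(N)}-\eta\le\nu\le3$ with some $\eta>0$. By~(\ref{main}), for small $\ep$ the NLS soliton tunnels for all these $\nu$. It also tunnels for $\nu\ge3$, since the exact bound $|\ddot\xi_1|\le1$ implies $\dot\xi_1^2\ge\nu^2-2\pi$ up to $\xi_1=\pi$. Comparison with~(\ref{vth}) gives~(\ref{upper}).

As $N\to0$, system~(\ref{pend}) tends to $\ddot\theta=-\sin\theta$ and $\ddot L=L^{-3}-L(d-n+n\cos\theta)/d$. For this system $\dot L^2+L^2+L^{-2}$ grows at most exponentially. Hence~(\ref{main}) applies on bounded intervals, uniformly in small $N$. The pendulum passes $\pi$ if $\nu>2$ and turns back if $\nu<2$. The critical value of $\nu$ therefore tends to $2$, which by~(\ref{vth}) proves optimality.

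A rigid particle with $L\equiv1$ and $\nu=2\sqrt{g(N)}$ would never reach the top, whereas the soliton passes it. For fixed $N$, the rigid-particle law is therefore wrong at leading order. As an illustration of the asymptotic bound~(\ref{upper}), the Kerr simulation reported in~\cite{SFI} has $v_{cr}\approx0.69$ and $v_{th}=1.22$, for which $2v_{th}/\pi\approx0.78$.

The potential~(\ref{U}) also shows how to repair the PNP approach. The function $U(0,L)$ is positive for large $L$ and tends to zero. It therefore has a maximum $E_b>0$ over $L\ge1$, attained at some $L_b$. Let
\begin{equation}\label{vb}
v_b=2\ep\sqrt{E_b-U(0,1)}.
\end{equation}
This is the PNP formula $\sqrt{4\Delta H/P}$, in which the missing soliton at the lattice maximum is replaced by the equilibrium $(0,L_b)$. When $v_b>0$, this is a wider state of equal power on the {\em same} site.

{\em Fix $N$ and $0<\vartheta<1$, and let $|v|=\vartheta v_b>0$. If $\ep$ is small, then for all $z\ge0$ the solution is $O(\ep)$-close in $H^1$ to $e^{i\gamma}\ell^{-d/2}Q((x-X)/\ell)$, where $NX(z)$ remains in the cell $(-\pi,\pi)^d$ and $c\le\ell(z)\le L_b$. Furthermore, $v_{cr}\ge(1-o(1))\,v_b$ as $\ep\to0$.}

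Indeed, the energy $E=U(0,1)+|v|^2/(4\ep^2)$ is below $E_b$. Consider the box $[-\pi,\pi]^d\times(0,L_b]$. On its face $L=L_b$ we have $U\ge U(0,L_b)=E_b$. On its lateral faces $\sum_j\cos\xi_j\le0$, so that $U\ge\kappa_0/L_b^2>E_b$. Also, $U\to\infty$ as $L\to0$. Hence, for $E<E'<E_b$, the part $\mathcal C$ of the box on which $U\le E'$ is a compact subset of its interior.

Since radiation may move the COM over infinite distances, we locate the soliton by writing
\[
A=e^{i\gamma}\ell^{-d/2}(Q+w)\big((x-X)/\ell\big),\qquad w_1\perp yQ,\ |y|^2Q,\qquad w_2\perp Q.
\]
This decomposition exists and is continuous in $z$ as long as $h=\|w\|_{H^1}$ is small and $(NX,\ell)\in\mathcal C$. Both conditions hold at $z=0$. We have $H_0[A]=\ell^{-2}(S[Q+w]+\ep^2P\kappa)$, $\Av{w_1,Q}=O(\ep^2+h^2)$ and $|V|\le C\ep^2$. Thus~(\ref{coer}) gives
\[
\ep^2P_cE+O(\ep^4)=H\ge ch^2+\ep^2P_c\,U(NX,\ell)-C\ep^2(h+\ep^2).
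\]
It follows that $h=O(\ep)$ and $U(NX,\ell)\le E+O(\ep^2)<E'$. By continuity, these bounds persist for all $z$.

The orbit of~(\ref{pend}) also stays in $\mathcal C$, where $L\le L_b$ and $\theta$ is bounded away from $\pi$. Once the climb has begun, $\ddot\theta$ is therefore bounded above by a negative constant, so $\dot\theta$ changes sign at a finite $t$. By~(\ref{main}) the soliton does not tunnel, and letting $\vartheta\to1$ gives the lower bound on $v_{cr}$.

The level $E_b$ is the exact barrier of $U$ between neighboring sites. A path that first widens the soliton, then moves it at a very large width, and then narrows it again never rises above $E_b$. Since $E_b>0$, we also have $v_b^2\ge\ep^2d\,[2g(N)+Ng'(N)]/N^2$. For a launch along a lattice axis in the Kerr medium, the lower and upper bounds on $v_{cr}$ thus agree up to a factor $1-O(N^2)$ as $\ep\to0$.

Finally, estimate~(\ref{main}) covers the cubic-quintic nonlinearity $|A|^2-\ep^2|A|^4$ in $d=2$, for which $U$ acquires the term $L^{-4}\int Q^6/(3P_c)$. When $\kappa<0$, the potential~(\ref{U}) with this term has a minimum in $L$ at every $\xi$. Equilibria of equal power then exist at both lattice minima and maxima, consistent with the use of the PNP approach for such a medium in~\cite{SFI}. Without a lattice, the orbits with $E<0$ are periodic, and~(\ref{main}) justifies the focusing-defocusing oscillations predicted in~\cite{FP} over a number of cycles of order $\ln(1/\ep)$. All our results require a small lattice curvature. A nonlinear law of motion for a strong lattice whose period is comparable to the soliton width remains open.

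\end{document}
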